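\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Manifold structures on collapsed limits of K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a Gromov-Hausdorff limit of compact K\"ahler manifolds with bounded diameter and Ricci curvature bounded below, with no lower bound on the volume. The complex structures converge weakly to a skew-symmetric endomorphism $P$ of the tangent bundle of $Z$. We prove that an open dense subset of $Z$ is a topological manifold, provided that $0$ and $\sqrt{-1}$ are almost nowhere both eigenvalues of $P$. By contrast, Riemannian limits may have no manifold point at all. If $P=0$, that is, if the collapse is Lagrangian, then every regular point of $Z$ has a Euclidean neighborhood. Lagrangian limits of dimension $n$ of possibly singular Calabi-Yau $n$-folds are non-collapsed $\RCD(0,n)$ spaces, and are manifolds outside a closed set of codimension two.
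\end{abstract}

\maketitle

\section{Introduction}

A lower Ricci bound is far more restrictive for K\"ahler metrics than for Riemannian metrics. Since the work of Donaldson and Sun \cite{DS}, this principle has been developed in two directions. One starts from a variety. Fu, Guo and Song \cite{FGS} showed that singular K\"ahler metrics with bounded Nash entropy and Ricci curvature bounded below turn log terminal projective threefolds into RCD spaces, and they derived compactness theorems under a lower volume bound. Guo, Song and Sturm \cite{GSS} have extended this theory to all dimensions. The other direction starts from a limit space. Following Liu and Sz\'ekelyhidi \cite{LS}, Dai and Liu \cite{DL} proved that non-collapsed limits of K\"ahler manifolds with Ricci curvature bounded below are normal complex spaces.

Much less is known when the volume tends to zero. The available structure theorems use additional data, such as a holomorphic fibration \cite{GW, Sz}, an algebraic degeneration \cite{Li}, or a hyperk\"ahler structure in real dimension four \cite{SZ}. In this paper we study collapse under the Ricci lower bound alone.

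Let $(X_i,\omega_i)$ be compact connected K\"ahler manifolds of complex dimension $n$ with
\begin{equation}\label{class}
\ric(\omega_i)\geq-\lambda\omega_i,\qquad \Diam(X_i,\omega_i)\leq D
\end{equation}
for fixed $\lambda\geq0$ and $D>0$. Let $m_i$ be the volume measure normalized to have mass one. A subsequence converges in the measured Gromov-Hausdorff sense to an $\RCD(-\lambda,2n)$ space $(Z,d,m)$, which we assume is not a point. By \cite{CN} there is a unique integer $k$, the essential dimension, such that the set $\cR(Z)$ of points whose only tangent cone is $\R^k$ has full measure. We call these points regular. Along a further subsequence, the forms $\omega_i$ converge weakly to a bounded $2$-form $\la P\,\cdot\,,\cdot\,\ra$ on $Z$ (see Section \ref{secforms}). Here $P$ is a measurable skew-symmetric endomorphism of the tangent bundle, of operator norm at most one.

\begin{definition}\label{deflim}
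We call $(Z,d,m,P)$ a K\"ahler limit space. The limit is Lagrangian if $P=0$. A point is of mixed type if both $0$ and $\sqrt{-1}$ are eigenvalues of $P$ there. The set of such points is defined up to a null set and is denoted by $Z_{mix}$.
\end{definition}

One can think of a tangent space of $Z$ as the real $k$-plane $V\subset\mathbb{C}^n$ of directions that do not collapse, and of $P$ as the complex structure followed by the orthogonal projection to $V$. A point is then of mixed type when $V$ is neither totally real nor symplectic.

Cheeger and Colding \cite{CC1} proved that a non-collapsed Ricci limit space is a manifold near its regular set. Whether collapsed limits have this property was a long-standing question, see \cite[Open Problem 3.4]{Na}. Bru\`e and Deng \cite{BD} showed that they do when $k=2$. In general they do not: Hupp, Naber and Wang \cite{HNW} constructed limits with $k=4$ in which no open set is a manifold, and Zhou \cite{Zh} did so for every $k\geq3$. We expect that this cannot happen in K\"ahler geometry.

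\begin{conjecture}\label{conj}
Every K\"ahler limit space has an open dense subset which is a topological manifold.
\end{conjecture}

Our main result proves Conjecture \ref{conj} away from the points of mixed type.

\begin{theorem}\label{main1}
Let $(Z,d,m,P)$ be a K\"ahler limit space of essential dimension $k$. Every open set $U\subset Z$ with $m(U\setminus Z_{mix})>0$ contains an open subset which is bi-H\"older homeomorphic to a ball in $\R^k$. In particular, if $m(Z_{mix})=0$, then an open dense subset of $Z$ is a topological $k$-manifold.
\end{theorem}

The theorem assumes no fibration, polarization, upper curvature bound or bound on the topology of $X_i$. The planes of mixed type are contained in a proper algebraic subset of the Grassmannian if $k\leq n$ or if $k$ is even. If $k>n$ is odd, every point is of mixed type and the theorem gives no information. We do not settle the mixed case, and Section \ref{secex} explains why it needs a different method.

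Lagrangian collapse is the kind predicted by Strominger, Yau and Zaslow \cite{SYZ} for large complex structure limits. In this case we control every regular point. Let $c_k$ be the volume of the unit ball of $\R^k$, and define
\begin{equation}\label{defth}
\theta(x,r)=\frac{m(B_r(x))}{c_kr^k},\qquad \theta(x)=\lim_{r\to0}\theta(x,r).
\end{equation}

\begin{theorem}\label{main2}
Let $Z$ be a Lagrangian K\"ahler limit space of essential dimension $k$. Then the following hold.
\begin{enumerate}
\item For every $\alpha<1$, each point of $\cR(Z)$ has a neighborhood which is $\alpha$-bi-H\"older homeomorphic to a ball in $\R^k$. In particular, an open subset of $Z$ of full measure is a topological manifold.
\smallskip
\item The density $\theta$ exists at every point of $\cR(Z)$, and it is positive, finite and continuous on $\cR(Z)$.
\end{enumerate}
\end{theorem}

For Calabi-Yau metrics the conclusion becomes global, and we can allow singular spaces. By \cite{FGS, GSS}, a singular Ricci-flat K\"ahler metric on a projective variety with canonical singularities and trivial canonical bundle induces an $\RCD(0,2n)$ space. Definition \ref{deflim} extends to limits of these spaces.

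\begin{theorem}\label{main3}
Let $X_i$ be $n$-dimensional projective varieties with canonical singularities and trivial canonical bundle, equipped with singular Ricci-flat K\"ahler metrics of bounded diameter. Suppose that the limit $(Z,d,m,P)$ is Lagrangian and has essential dimension $n$. Then the following hold.
\begin{enumerate}
\item $m$ is a constant multiple of $\cH^n$, and $(Z,d,\cH^n)$ is a non-collapsed $\RCD(0,n)$ space.
\smallskip
\item No tangent cone of $Z$ is a half-space, and $Z$ is a topological manifold outside a closed set of Hausdorff dimension at most $n-2$.
\end{enumerate}
\end{theorem}

Kontsevich and Soibelman \cite{KS} and Gross and Wilson \cite{GW} conjectured that limits of maximal degenerations carry real Monge-Amp\`ere metrics outside a set of codimension two. Theorem \ref{main3} gives the topological form of this codimension bound for any sequence satisfying its hypotheses, even if the $X_i$ do not lie in a bounded family. It does not give smoothness of the metric. Its first part is a synthetic counterpart of Calabi's theorem \cite{Ca} that real Monge-Amp\`ere metrics have non-negative Ricci curvature.

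The proofs rest on the fact that the Ricci curvature of a K\"ahler metric controls the Bochner formula on $(0,q)$-forms for every $q$. Using $q=k$ and $q=k-1$, we produce bounded forms $\tau$ of top degree on $Z$ with bounded codifferential. For such a form, $\theta|\tau|$ is almost constant along chains of almost Euclidean balls, which bounds $\theta$ from below. A $k$-dimensional entropy formula then shows that $Z$ cannot stop being almost Euclidean at small scales unless $\theta$ drops.

Several ingredients have antecedents. Weak limits of tensors and top degree forms on Ricci limit spaces were studied by Honda \cite{Ho1, Ho2}. Limits of complex structures appear in \cite{FHS}, and Poisson brackets on collapsed limits in \cite{Wa}. Lemma \ref{density} is a version of a formula of Brena, Gigli, Honda and Zhu \cite{BGHZ}, who assume a lower bound on $\theta(x,r)$. Our entropy is that of Ni \cite{Ni}, with a correction suggested by the weighted volume comparison of Wylie and Yeroshkin \cite{WY}. The passage from entropy pinching at several points to a splitting follows the cone splitting principle of \cite{CJN}.

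\section{RCD spaces and almost Euclidean balls}\label{secrcd}

In Sections \ref{secrcd}--\ref{seccrit}, $(Z,d,m)$ is any compact $\RCD(-\lambda,N)$ space with $m(Z)=1$ and essential dimension $k\geq1$. We enlarge $N$ so that $N>k$ and scale $d$ so that $\Diam Z\leq1$. Constants $C$ depend only on $Z$. We write $\Psi(\epsilon)$ for a quantity that depends only on $Z$ and $\epsilon$ and tends to zero with $\epsilon$. Both may change from line to line.

Let $\cE$ be the linear span of the eigenfunctions of $\Delta$. Its elements are Lipschitz, and every Lipschitz function is a limit in $C^0\cap W^{1,2}$ of uniformly Lipschitz elements of $\cE$. We put $d_x=d(x,\cdot)$ and
$$Z_{x,r}=\big(Z,\ r^{-1}d,\ m(B_r(x))^{-1}m,\ x\big).$$
We will use the following known results.

\medskip
\noindent{\it (A) Structure} \cite{CN, BS, AHT}. The set $\cR(Z)$ has full measure and the tangent module has rank $k$. On a subset of $\cR(Z)$ of full measure, the limit $\theta$ in (\ref{defth}) exists in $(0,\infty)$ and $m=\theta\cH^k$. We set
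$$\ell=\log\theta,\qquad \ell(x,r)=\log\theta(x,r).$$

\noindent{\it (B) Bochner inequality} \cite{Gi, Han}. Let $h$ and $\phi\geq0$ be Lipschitz functions with Laplacians in $W^{1,2}\cap L^\infty$. Then
\begin{multline}\label{bochner}
\int\Big(\frac12|\nabla h|^2\Delta\phi-\phi\la\nabla h,\nabla\Delta h\ra\Big)dm\\
\geq\int\phi\Big(|\Hess h|^2+\frac{(\Delta h-\tr\Hess h)^2}{N-k}-\lambda|\nabla h|^2\Big)dm .
\end{multline}
In particular $\|\Hess h\|_{L^2}\leq C\|\Delta h\|_{L^2}$ on the domain of $\Delta$.

\medskip
\noindent{\it (C) Geodesics} \cite{GT}, \cite[Section 3]{De}. Almost every pair $(x,y)$ is joined by a unique unit speed minimizing geodesic $\gamma=\gamma_{xy}$. For $h\in\cE$ and almost every pair, $h\circ\gamma$ is in $W^{2,1}$. Its first and second derivatives are $\la\nabla h,\nabla d_x\ra$ and $\Hess h(\nabla d_x,\nabla d_x)$, and
\begin{equation}\label{secondvar}
\la\nabla h,\nabla d_y\ra(x)+\la\nabla h,\nabla d_x\ra(y)=\int_{\gamma}\Hess h(\nabla d_x,\nabla d_x).
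\end{equation}
The segment inequality \cite{CC0, vR}, summed over a cover of bounded overlap, gives for $F\geq0$
\begin{equation}\label{segment}
\int_Z\fint_{B_r(x)}\Big(\fint_{\gamma_{xy}}F\Big)dm(y)\,dm(x)\leq C\int_ZF\,dm .
\end{equation}

\noindent{\it (D) Heat kernel} \cite{JLZ, AHT}. Let $H_t$ be the heat semigroup and $p_t$ its kernel. For $t\leq1$, the function $p=p_t(x,\cdot)$ satisfies
\begin{equation}\label{gauss}
p\geq\frac{e^{-d_x^2/3t}}{C\,m(B_{\sqrt t}(x))},\qquad
p+\sqrt t\,|\nabla p|\leq\frac{Ce^{-d_x^2/5t}}{m(B_{\sqrt t}(x))}.
\end{equation}
Heat kernels converge locally uniformly under pointed measured Gromov-Hausdorff convergence.

\medskip
\noindent{\it (E) Stability and splitting} \cite{AH, ABS, Ki}. Suppose $r_j\to0$ and $Z_{x_j,r_j}\to Y$. Then $Y$ is an $\RCD(0,N)$ space of essential dimension at most $k$. Consider locally uniformly Lipschitz functions on $Z_{x_j,r_j}$ which converge locally uniformly and whose Laplacians tend to zero in $L^2_{loc}$. Their limits are harmonic, and the inner products of their gradients converge strongly in $L^2_{loc}$. If $Y$ carries $k$ harmonic functions whose gradients have a constant nondegenerate Gram matrix, then $Y$ splits off $\R^k$. By the dimension bound, $Y=\R^k$ and the functions are affine.

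\medskip
It follows from (E) that, at almost every point, the blow-ups of a Lipschitz map with bounded Laplacian are linear maps with the same Gram matrix as at that point. Indeed, this holds at regular points which are Lebesgue points of the Gram matrix.

Fix a distance that induces pointed measured Gromov-Hausdorff convergence \cite{GMS}. Let $e(x,r)$ be the distance from $Z_{x,r}$ to $\R^k$ with the normalized Lebesgue measure. It is continuous in $r$.

\begin{definition}
The ball $B_r(x)$ is $\delta$-Euclidean if $r\leq\delta$ and $e(x,r)\leq\delta$.
\end{definition}

The next lemma is standard, compare \cite{CC3, BPS}.

\begin{lemma}\label{good}
For every $\epsilon>0$ there is $\delta(\epsilon)\in(0,\epsilon)$ with the following property. If $B_r(x)$ is $\delta(\epsilon)$-Euclidean, there are a harmonic map $v:B_{20r}(x)\to\R^k$ and a Borel set $G\subset B_r(x)$ satisfying the following.
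\begin{enumerate}
\item $v$ is an $\epsilon r$-Gromov-Hausdorff approximation to a Euclidean ball, $|\nabla v|\leq C$, and $\fint_{B_{20r}(x)}|\la\nabla v^a,\nabla v^b\ra-\delta_{ab}|\leq\epsilon$.
\smallskip
\item $m(G)\geq(1-\epsilon)\,m(B_r(x))$.
\smallskip
\item If $y\in G$, then $B_\rho(y)$ is $\epsilon$-Euclidean for all $\rho\leq r$, and
$$\big||v(z)-v(y)|-d(z,y)\big|\leq\epsilon\,d(z,y)\quad\text{for all }z\in B_{20r}(x).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B_r(x)$ is $\delta$-Euclidean. Harmonic approximation of the coordinate functions on $B_{40r}(x)$ \cite{AH} and the gradient estimate \cite{Ji} give (1), with $\Psi(\delta)$ in place of $\epsilon$. Let $G$ be the set of $y\in B_r(x)$ such that the averages in (1), taken over $B_\rho(y)$, are at most $\Psi(\delta)^{1/2}$ for all $\rho\leq r$. The maximal inequality gives (2).

Suppose that (3) fails along a sequence $\delta\to0$ at scales $\rho$, where $\rho=d(z,y)$ for the second assertion. Then $\rho/r\to0$, since at scale $r$ the spaces converge to $\R^k$ and $v$ converges to an isometry. The rescalings of $v$ on $Z_{y,\rho}$ subconverge to $k$ harmonic functions with orthonormal gradients. By (E), the limit space is $\R^k$ and the limit map is an isometry. This is a contradiction.
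\end{proof}

We fix $\epsilon_1\in(0,1/10)$ so small that two properties hold. First, every $\epsilon_1$-Euclidean ball $B_\rho(y)$ has $\theta(y,\rho/2)\leq\sqrt2\,\theta(y,\rho)$. Hence, if $B_\rho(y)$ is $\epsilon_1$-Euclidean for all $\rho\leq r$, then
\begin{equation}\label{growth}
\theta(y,\rho)\leq C(r/\rho)^{1/2}\,\theta(y,r),\qquad\rho\leq r.
\end{equation}
Second, if $y\in B_r(x)$ and $r/2\leq r'\leq r$, then subsets of $B_r(x)$ and of $B_{r'}(y)$ of relative measure at least $1-\epsilon_1$ meet in a set of positive measure. This is possible by doubling, because the two balls contain a common ball of radius $r/4$. We put $\epsilon_0=\delta(\epsilon_1)$.

\section{The density and a weighted entropy}\label{secent}

The usual monotone quantities on $Z$ involve the upper dimension $N$, and they are not pinched on a ball close to $\R^k$. In this section we construct one that involves $k$ instead. The first step identifies the drift of the Laplacian with $\nabla\ell$.

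Fix a smooth non-increasing function $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and has support in $[0,2)$. Let $c_\psi=\int_{\R^k}\psi(|\xi|)\,d\xi$.

\begin{lemma}\label{density}
We have $\ell\in L^2(m)$, and for every $h$ in the domain of $\Delta$,
\begin{equation}\label{trace}
\int_Z\ell\,\Delta h\,dm=\int_Z\tr\Hess h\,dm .
\end{equation}
If $\ell$ is constant almost everywhere, then $\Delta h=\tr\Hess h$ for all $h\in\cE$.
\end{lemma}

\begin{proof}
Write $d=d(x,y)$ and define
$$\Theta_r(x)=\int\psi(d/r)\,dm(y),\qquad L_r=\log\frac{\Theta_r}{c_\psi r^k}.$$
The functions $L_r$ are Lipschitz and converge to $\ell$ almost everywhere as $r\to0$. For a symmetric $2$-tensor $A\in L^1$, put
$$S_rA(x)=\frac1{\Theta_r(x)}\int\frac dr\,|\psi'(d/r)|\Big(\fint_{\gamma_{xy}}A(\nabla d_x,\nabla d_x)\Big)dm(y).$$
By (\ref{segment}) and doubling, $\|S_rA\|_{L^1}\leq C\|A\|_{L^1}$.

We claim that $S_rA\to\tr A$ in $L^1$. By the uniform bound and density, it suffices to take $A=\phi\,df\otimes df$ with $\phi,f\in\cE$. By (C), the derivative of $f\circ\gamma_{xy}$ differs from its mean value $(f(y)-f(x))/d$ by at most $\int_{\gamma_{xy}}|\Hess f|$. Applying (\ref{segment}) to $|\Hess f|$, we see that up to an error $O(r)$ in $L^1$, $S_rA(x)$ equals
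$$\frac{\phi(x)}{\Theta_r(x)}\int\frac dr\,|\psi'(d/r)|\Big(\frac{f(y)-f(x)}{d}\Big)^2dm(y).$$
This expression is uniformly bounded. At almost every $x$ the blow-ups of $f$ are linear with slope $|\nabla f|(x)$, so it converges to
$$\phi(x)|\nabla f|^2(x)\,\frac1{kc_\psi}\int_{\R^k}|\xi|\,|\psi'(|\xi|)|\,d\xi=\phi(x)|\nabla f|^2(x).$$
This proves the claim.

Let $h\in\cE$. We differentiate $\Theta_r$ under the integral sign and add the identity
$$0=\int\big(\la\nabla h,\nabla_y\psi(d/r)\ra+\psi(d/r)\Delta h\big)\,dm(y).$$
By (\ref{secondvar}), the result is
$$\la\nabla h,\nabla L_r\ra=\frac1{\Theta_r}\int\psi(d/r)\,\Delta h(y)\,dm(y)-S_r(\Hess h).$$
The right hand side converges in $L^1$ to $\Delta h-\tr\Hess h$. Let $\beta\in C^1(\R)$ be bounded with $0\leq\beta'\leq1$, and let $\phi$ be Lipschitz. Integrating $\phi\la\nabla h,\nabla\beta(L_r)\ra$ by parts and letting $r\to0$ gives
\begin{equation}\label{renorm}
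\int\beta(\ell)\,\mathrm{div}(\phi\nabla h)\,dm=\int\phi\,\beta'(\ell)\,(\tr\Hess h-\Delta h)\,dm .
\end{equation}
If $\ell$ is constant, the left hand side vanishes, and the last assertion of the lemma follows.

In general we take $\phi=1$. Then $|\int\beta(\ell)\Delta h\,dm|\leq C\|\Delta h\|_{L^2}$, so the variance of $\beta(\ell)$ is bounded independently of $\beta$. Let $\beta$ agree with the identity on larger and larger intervals. The means of $\beta(\ell)$ stay bounded, because $\ell$ is bounded on a set of positive measure. Hence $\ell\in L^2$. In the limit, (\ref{renorm}) becomes (\ref{trace}), since $\int\Delta h\,dm=0$. The identity extends from $\cE$ to the domain of $\Delta$ by (B).
\end{proof}

For $x\in Z$ and $0<t\leq1$, let $p=p_t(x,\cdot)$ and $u=\log p$. With $g$ the metric tensor of $Z$, define
\begin{align*}
S(t)&=-\int up\,dm,\qquad I(t)=S'(t)=\int|\nabla u|^2p\,dm,\\
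\cW(x,t)&=tI(t)+S(t)-\frac k2\log(4\pi t)-k,\\
\cD(x,t)&=\int\Big(\Big|\Hess u+\frac g{2t}\Big|^2+\frac{(\Delta u-\tr\Hess u)^2}{N-k}\Big)p\,dm .
\end{align*}
By (\ref{gauss}), $tI(t)\leq C$. Since $Z$ is compact, $p$ is bounded away from zero, and its eigenfunction expansion converges in the Lipschitz norm together with all time derivatives. So we may differentiate $I$ and integrate by parts, which gives
\begin{equation}\label{fisher}
I'(t)=-2\int\Big(\frac12|\nabla u|^2\Delta p-p\la\nabla u,\nabla\Delta u\ra\Big)dm .
\end{equation}
The inequality (\ref{bochner}) applies with $h=u$ and $\phi=p$. In particular $I'\leq2\lambda I$.

\begin{lemma}\label{wflat}
If $B_r(x)$ is $\delta$-Euclidean, then $|\cW(x,r^2)-\ell(x,r)|\leq\Psi(\delta)$.
\end{lemma}

\begin{proof}
The difference vanishes on $\R^k$ and is unchanged if we pass to $Z_{x,r}$ and replace $r$ by $1$. Along a sequence with $\delta\to0$, the rescaled functions $S(t)$ converge to the Euclidean one by (D). Their second derivatives are bounded above near $t=1$, so $S'(1)=I(1)$ converges too.
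\end{proof}

\begin{lemma}\label{mono}
For almost every $x\in Z$ and all $t\leq1$,
\begin{equation}\label{monoeq}
\int_0^t2s\,\cD(x,s)\,ds\leq2H_t\ell(x)-\cW(x,t)-\ell(x)+Ct .
\end{equation}
In particular, $\ell$ is essentially bounded above.
\end{lemma}

\begin{proof}
Let $L(t)=H_t\ell(x)$. Since $p\Hess u=\Hess p-p\,du\otimes du$, Lemma \ref{density} gives
$$\int(\tr\Hess u)\,p\,dm=\int\ell\,\Delta p\,dm-I=L'-I .$$
As the tangent module has rank $k$,
$$|\Hess u|^2=\Big|\Hess u+\frac g{2t}\Big|^2-\frac{\tr\Hess u}t-\frac k{4t^2}.$$
Substituting these in (\ref{bochner}) and (\ref{fisher}), we obtain
$$tI'\leq-2t\cD+2(L'-I)+\frac k{2t}+2\lambda tI .$$
Since $\partial_t\cW=tI'+2I-k/2t$, this says that
$$\partial_t(\cW-2L)\leq-2t\cD+C .$$
Suppose that $x$ is regular, that $\theta(x)\in(0,\infty)$ exists, and that $x$ is a Lebesgue point of $\ell$. As $t\to0$, we have $\cW(x,t)\to\ell(x)$ by Lemma \ref{wflat} and $L(t)\to\ell(x)$ by (\ref{gauss}). Integration gives (\ref{monoeq}). The last assertion follows from the case $t=1$.
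\end{proof}

\section{A criterion for manifold points}\label{seccrit}

In this section we show that suitable forms of top degree force $Z$ to be a manifold. Forms may have complex coefficients.

\begin{definition}\label{defadm}
A bounded measurable $k$-form $\tau$ on $Z$ is admissible if there is a bounded $(k-1)$-form $d^*\tau$ such that
\begin{equation}\label{stokes}
\int\la df^1\wedge\dots\wedge df^k,\tau\ra\,dm=\int f^1\la df^2\wedge\dots\wedge df^k,d^*\tau\ra\,dm
\end{equation}
for all $f^1,\dots,f^k\in\cE$, and hence for all Lipschitz functions.
\end{definition}

\begin{definition}\label{defcal}
A point $x\in\cR(Z)$ is $\epsilon$-calibrated if for every sufficiently small $r>0$ there is an admissible form $\tau$ with
$$|\tau|\leq1\ \text{ and }\ r|d^*\tau|\leq\epsilon\ \text{ on }B_r(x),\qquad\fint_{B_r(x)}|\tau|\,dm\geq1-\epsilon .$$
\end{definition}

\begin{theorem}\label{criterion}
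For every $\delta>0$ there is $\epsilon>0$ such that the following hold for every $\epsilon$-calibrated point $x$ and all sufficiently small $r$.
\begin{enumerate}
\item $B_\rho(y)$ is $\delta$-Euclidean for all $y\in B_r(x)$ and $\rho\leq r$.
\smallskip
\item $|\ell-\ell(x,r)|\leq\delta$ almost everywhere on $B_r(x)$.
\end{enumerate}
Consequently, for every $\alpha<1$ there is $\epsilon>0$ such that each $\epsilon$-calibrated point has a neighborhood $\alpha$-bi-H\"older homeomorphic to a ball in $\R^k$.
\end{theorem}

The proof consists in estimating the right hand side of (\ref{monoeq}). We need a lower bound for $\ell$ at sufficiently many points and an upper bound for $H_t\ell$.

\subsection{The lower bound}

The function $\theta|\tau|$ is the multiplicity of the current defined by $\tau$. The next lemma is a constancy theorem for it.

\begin{lemma}\label{constancy}
Let $\epsilon\leq\epsilon_1$, let $B_r(x)$, $v$ and $G$ be as in Lemma \ref{good}, and let $\tau$ be admissible. There is a number $a$ such that
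\begin{equation}\label{osc}
\big|\,\theta|\tau|-|a|\,\big|\leq Cr\,\theta(x,r)\,\|d^*\tau\|_{L^\infty(B_{20r}(x))}
\end{equation}
almost everywhere on $G$, and
\begin{equation}\label{abound}
|a|\leq(1+\Psi(\epsilon))\,\theta(x,r)\,\|\tau\|_{L^\infty(B_{20r}(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Write $M=\|d^*\tau\|_{L^\infty(B_{20r}(x))}$ and
$$j=\la dv^1\wedge\dots\wedge dv^k,\tau\ra,\qquad J=|dv^1\wedge\dots\wedge dv^k|.$$
The module of $k$-forms has rank one, so $|j|=J|\tau|$. Fix $y_0\in G$. If $\varphi$ is smooth with support in $B_{5r}(v(y_0))\subset\R^k$, then $\varphi\circ v$ has compact support in $B_{20r}(x)$ by Lemma \ref{good}(3). Put
$$T(\varphi)=\int\varphi(v)\,j\,dm .$$
We apply (\ref{stokes}) to $\varphi\circ v$ and the $k-1$ components of $v$ other than $v^b$. This gives
\begin{equation}\label{dT}
|T(\partial_b\varphi)|\leq CM\int|\varphi(v)|\,dm,\qquad b=1,\dots,k.
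\end{equation}

Let $\psi_{w,\rho}(\xi)=c_\psi^{-1}\rho^{-k}\psi(|\xi-w|/\rho)$ and define
\begin{equation}\label{defa}
a=T(\psi_{v(y_0),r}).
\end{equation}
By Lemma \ref{good}, $J$ is close to $1$ in the mean and $|v-v(y_0)|$ is close to $d_{y_0}$. Since $B_r(x)$ is $\epsilon$-Euclidean, (\ref{abound}) follows.

Now let $y\in G$ and $w=v(y)$. Moving the center along the segment from $v(y_0)$ to $w$ and using (\ref{dT}), we get
$$|T(\psi_{w,r})-a|\leq CMr\,\theta(x,r).$$
Next, $\partial_\rho\psi_{w,\rho}=-\mathrm{div}\big(\rho^{-1}(\xi-w)\psi_{w,\rho}\big)$, and $\psi_{w,\rho}\circ v$ is supported in $B_{4\rho}(y)$. By (\ref{dT}), (\ref{growth}) and doubling,
$$|\partial_\rho T(\psi_{w,\rho})|\leq CM\,\theta(y,\rho)\leq CM(r/\rho)^{1/2}\,\theta(x,r).$$
Therefore $|T(\psi_{w,\rho})-a|\leq CMr\,\theta(x,r)$ for all $\rho\leq r$.

Almost every $y\in G$ is a Lebesgue point of $j$ at which $\theta$ exists and the blow-ups of $v$ are linear with determinant $\pm J(y)$. These linear maps are invertible by Lemma \ref{good}(3). At such a point $T(\psi_{w,\rho})\to\theta(y)j(y)/J(y)$ as $\rho\to0$. This proves (\ref{osc}).
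\end{proof}

Let $E_r$ be the set of points $y$ such that $B_\rho(y)$ is $\epsilon_0$-Euclidean for all $\rho\leq r$. In the next two lemmas $\epsilon$ is small, and the threshold for $r$ may depend on $x$ and $\epsilon$.

\begin{lemma}\label{lower}
Let $x$ be $\epsilon$-calibrated. For all sufficiently small $r$ the following hold.
\begin{enumerate}
\item $|\ell-\ell(x,r)|\leq\Psi(\epsilon)$ on a subset of $B_r(x)$ of relative measure at least $1-\Psi(\epsilon)$.
\smallskip
\item $\ell\geq\ell(x,r)-\Psi(\epsilon)$ almost everywhere on $B_r(x)\cap E_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the form given by Definition \ref{defcal} for $B_{30r}(x)$. Since $x$ is regular, Lemma \ref{good} applies to $B_r(x)$ with parameter $\epsilon$. Let $v$, $G$ and $a$ be as in Lemma \ref{constancy}, and put $\bar\theta=\theta(x,r)$. Then $|a|\leq(1+\Psi(\epsilon))\bar\theta$, and $\theta|\tau|$ is within $C\epsilon\bar\theta$ of $|a|$ almost everywhere on $G$.

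We have $|\tau|\geq1-\sqrt\epsilon$ outside a subset of $B_r(x)$ of relative measure $C\sqrt\epsilon$. Hence
$$\big|\theta-|a|\big|\leq C\sqrt\epsilon\,\bar\theta$$
on a set $G'\subset G$ with $m(G')\geq(1-C\sqrt\epsilon)\,\bar\theta c_kr^k$. By Lemma \ref{good}(3) and the isodiametric inequality for $v(G')$, we have $\cH^k(G')\leq(1+C\epsilon)c_kr^k$. Since $m=\theta\cH^k$, it follows that $|a|\geq(1-C\sqrt\epsilon)\bar\theta$. This proves (1).

For (2), let $y\in B_r(x)\cap E_r$ be a point of approximate continuity of $\theta|\tau|$ with $|\tau|(y)\leq1$. For $l\geq0$, apply Lemmas \ref{good} and \ref{constancy} with parameter $\epsilon_1$ to $B_{2^{-l}r}(y)$. We obtain sets $G_l$ and numbers $a_l$. By (\ref{osc}) and (\ref{growth}),
$$\big|\,\theta|\tau|-|a_l|\,\big|\leq C2^{-l/2}\epsilon\,\bar\theta\quad\text{almost everywhere on }G_l .$$
By the choice of $\epsilon_1$, consecutive sets in the list $G,G_0,G_1,\dots$ meet in positive measure. Summing the errors gives $\big||a_l|-|a|\big|\leq C\epsilon\bar\theta$ for all $l$. Approximate continuity gives $|a_l|\to(\theta|\tau|)(y)$. Therefore
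$$\theta(y)\geq(\theta|\tau|)(y)\geq|a|-C\epsilon\bar\theta\geq(1-\Psi(\epsilon))\,\bar\theta .\qedhere$$
\end{proof}

The error in (2) tends to zero with $\epsilon$, although the balls in the chain are only $\epsilon_0$-Euclidean for a fixed $\epsilon_0$. This gain will close the continuity argument in the proof of Theorem \ref{criterion}.

\subsection{The upper bound}

\begin{lemma}\label{upper}
Let $x$ be $\epsilon$-calibrated. For all sufficiently small $r$, almost everywhere on $B_r(x)$,
$$\ell\leq\ell(x,r)+\Psi(\epsilon),\qquad H_{r^2}\ell\leq\ell(x,r)+\Psi(\epsilon).$$
\end{lemma}

\begin{proof}
Put $F_r=(\ell-\ell(x,r))^+$ and
$$A(r)=\esssup_{B_r(x)}F_r,\qquad A^*(r)=\sup_{r\leq\rho\leq2}\frac r\rho\,A(\rho).$$
These are finite by Lemma \ref{mono}. Volume comparison gives $\ell(x,\rho)-\ell(x,r)\leq C\rho/r$ for $r\leq\rho\leq2$. Hence, almost everywhere on $Z$,
\begin{equation}\label{lin}
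F_r\leq C\,(1+A^*(r))\,(1+d_x/r).
\end{equation}

We apply Lemma \ref{lower}(1) at the radius $Rr$, where $R=R(\epsilon)$ tends to infinity slowly as $\epsilon\to0$. Since $x$ is regular, $\ell(x,Rr)-\ell(x,r)\to0$ as $r\to0$. By (\ref{gauss}), for small $r$ and $y\in B_r(x)$, we therefore have $F_r\leq\Psi(\epsilon)$ outside a set of measure $\Psi(\epsilon)$ with respect to $p_{r^2}(y,\cdot)m$. On that set we use (\ref{lin}) and the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{heatF}
H_{r^2}F_r\leq\Psi(\epsilon)\,(1+A^*(r))\quad\text{on }B_r(x).
\end{equation}

By Lemma \ref{wflat} and the regularity of $x$,
\begin{equation}\label{wclose}
\sup_{y\in B_r(x)}|\cW(y,r^2)-\ell(x,r)|\to0\quad\text{as }r\to0.
\end{equation}
The left hand side of (\ref{monoeq}) is non-negative. So there is $r_0>0$ such that $A(\rho)\leq\Psi(\epsilon)(1+A^*(\rho))$ for all $\rho\leq r_0$. Since $(r/\rho)A^*(\rho)\leq A^*(r)$ for $r\leq\rho$, we get
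$$A^*(r)\leq\max\Big\{\Psi(\epsilon)(1+A^*(r)),\ \frac r{r_0}A^*(r_0)\Big\},\qquad r\leq r_0 .$$
Thus $A^*(r)\leq\Psi(\epsilon)$ for small $r$. Together with (\ref{heatF}), this proves the lemma.
\end{proof}

Combining Lemmas \ref{mono}, \ref{lower} and \ref{upper} with (\ref{wclose}), we obtain, for $\epsilon$-calibrated $x$ and sufficiently small $r$,
\begin{equation}\label{pinch}
\int_0^{r^2}t\,\cD(z,t)\,dt\leq\Psi(\epsilon)\quad\text{for almost every }z\in B_r(x)\cap E_r .
\end{equation}

\subsection{Proof of Theorem \ref{criterion}}

We may assume that $\delta$ is small in terms of $Z$. If (1) holds for one radius, it holds for all smaller radii. Suppose that there are $\epsilon_j\to0$ and $\epsilon_j$-calibrated points $x_j$ for which (1) holds for no radius. Choose $r_j\to0$ so small that $e(x_j,r_j)\to0$ and (\ref{pinch}) holds for $B_{r_j}(x_j)$.

There is $y_j\in B_{r_j/2}(x_j)$ with $e(y_j,\rho)>\delta$ for some $\rho\leq r_j$. Let $\rho_j$ be the supremum of these $\rho$. Since $e(x_j,r_j)\to0$, we have $\rho_j/r_j\to0$. By continuity,
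\begin{equation}\label{first}
e(y_j,\rho_j)=\delta,\qquad e(y_j,\rho)\leq\delta\quad\text{for }\rho_j\leq\rho\leq r_j .
\end{equation}

Apply Lemma \ref{good} to $B_{\rho_j}(y_j)$. It gives a set $G_j$ of relative measure at least $1-\Psi(\delta)$. For $z\in G_j$, the ball $B_\rho(z)$ is $\Psi(\delta)$-Euclidean when $\rho\leq\rho_j$. The same holds when $\rho_j\leq\rho\leq r_j$, by (\ref{first}) and $d(z,y_j)\leq\rho$. Thus $G_j\subset B_{r_j}(x_j)\cap E_{r_j}$, and (\ref{pinch}) holds almost everywhere on $G_j$.

Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Choose points $z_j^0,\dots,z_j^k\in G_j$ at which (\ref{pinch}) holds and which correspond, up to an error $\Psi(\delta)$, to $0,e_1/2,\dots,e_k/2$ under an approximation between $Z_{y_j,\rho_j}$ and $\R^k$. By (\ref{pinch}), there are $t_j\in[\rho_j^2,2\rho_j^2]$ with
\begin{equation}\label{dsmall}
t_j^2\sum_{a=0}^k\cD(z_j^a,t_j)\to0 .
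\end{equation}
Consider on $Z_{y_j,\rho_j}$ the functions
$$w_j^a=\log p_{t_j}(z_j^a,\cdot)-\log p_{t_j}(z_j^0,\cdot),\qquad a=1,\dots,k .$$
By (\ref{gauss}) they are locally uniformly bounded and Lipschitz. The terms $g/2t_j$ cancel in the difference. So (\ref{dsmall}) and the lower bound in (\ref{gauss}) show that $\Hess w_j^a$ and $\Delta w_j^a$ tend to zero in $L^2_{loc}$.

Pass to a subsequence such that $Z_{y_j,\rho_j}\to Y$, $w_j^a\to w^a$ and $t_j/\rho_j^2\to t\in[1,2]$. By (E), the functions $w^a$ are harmonic. The gradients of $\la\nabla w_j^a,\nabla w_j^b\ra$ tend to zero in $L^2_{loc}$, so the Poincar\'e inequality shows that $\la\nabla w^a,\nabla w^b\ra$ is constant. By (D), on the unit ball $w^a$ is uniformly $\Psi(\delta)$-close to its Euclidean counterpart $(\xi_a-\frac14)/4t$. As $\delta$ is small, no nontrivial linear combination of the $w^a$ is constant. Hence their Gram matrix is nondegenerate, and $Y=\R^k$ by (E). This contradicts $e(y_j,\rho_j)=\delta$ and proves (1).

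When $\delta\leq\epsilon_0$, part (1) gives $B_r(x)\subset E_r$. Part (2) then follows from Lemmas \ref{lower} and \ref{upper}. The last assertion follows from (1) and the metric Reifenberg theorem \cite[Appendix 1]{CC1}. \qed

\section{Analytic estimates for $(0,k)$-forms}\label{secforms}

We return to K\"ahler manifolds $X_i\to Z$ satisfying (\ref{class}). In this section we define $P$ and construct admissible forms on $Z$.

\subsection{Limits of forms}

A lift of a function $f$ on $Z$ is a sequence of smooth functions $f_i$ on $X_i$ which converges uniformly to $f$, with $|\nabla f_i|$ and $|\Delta f_i|$ uniformly bounded. We recall the following facts from \cite{CC3, GMS, Ho1}.
\begin{enumerate}
\item Every $f\in\cE$ has a lift.
\item If $f_i$ and $h_i$ lift $f$ and $h$, then $\la\nabla f_i,\nabla h_i\ra\to\la\nabla f,\nabla h\ra$ strongly in $L^2$. The Hessians of $f_i$ are bounded in $L^2$.
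\item A sequence of functions bounded in $W^{1,2}(X_i,m_i)$ has a subsequence converging strongly in $L^2$.
\item Strong convergence of uniformly bounded functions is preserved by continuous operations and by the heat flow.
\end{enumerate}

Let $\beta$ be a finite sum of forms $f^0df^1\wedge\dots\wedge df^q$ in which all the functions have lifts. The corresponding sums $\beta_i$ on $X_i$ are called a lift of $\beta$. Such forms $\beta$ are dense in $L^1$ and in $L^2$. By (2), $|\beta_i|\to|\beta|$ strongly and $\nabla\beta_i$ is bounded in $L^2$. In particular, the difference of two lifts of the same form tends to zero in $L^2$.

We say that $q$-forms $\tau_i$, bounded in $L^2$, converge weakly to a form $\tau$ on $Z$ if
$$\int_{X_i}\la\beta_i,\tau_i\ra\,dm_i\to\int_Z\la\beta,\tau\ra\,dm$$
for all lifts. By separability and the Riesz theorem, every sequence bounded in $L^2$ has a weakly convergent subsequence. The $L^2$ norm and the $L^\infty$ norms on open balls are lower semicontinuous. If $q=k$ and both $\tau_i$ and $d^*\tau_i$ are uniformly bounded, then integration by parts on $X_i$ passes to the limit. So $\tau$ is admissible, and $d^*\tau$ is the weak limit of $d^*\tau_i$.

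The endomorphism $P$ is defined by the weak limit of $\omega_i$. For lifts $f_i$ and $h_i$, the Poisson brackets $\{f_i,h_i\}=\omega_i(\nabla f_i,\nabla h_i)$ are bounded in $W^{1,2}$, because $\omega_i$ is parallel. Therefore
\begin{equation}\label{bracket}
\{f_i,h_i\}\to\la P\nabla f,\nabla h\ra\quad\text{strongly in }L^2 .
\end{equation}
The inequality $|\{f_i,h_i\}|\leq|\nabla f_i||\nabla h_i|$ shows that $P$ has norm at most one. Its nonzero eigenvalues are thus $\pm\sqrt{-1}\,p_l$ with $0<p_l\leq1$. Define
$$\kappa=\det(1+\sqrt{-1}P)=\prod_l(1-p_l^2)\in[0,1].$$
Then
\begin{equation}\label{mix}
Z_{mix}=\{\kappa=0\}\cap\{\det P=0\}.
\end{equation}

\begin{lemma}\label{kappa}
If $\beta_i$ and $\beta_i'$ lift $k$-forms $\beta$ and $\beta'$, then their $(0,k)$-components satisfy
$$2^k\la\beta_i^{0,k},(\beta_i')^{0,k}\ra\to\kappa\,\la\beta,\beta'\ra\quad\text{strongly in }L^2 .$$
In particular, $2^k\beta_i^{0,k}$ converges weakly to $\kappa\beta$.
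\end{lemma}

\begin{proof}
It suffices to take $\beta=df^1\wedge\dots\wedge df^k$ and $\beta'=dh^1\wedge\dots\wedge dh^k$ with real functions. The left hand side is then the determinant of the matrix
$$2\la\bar\partial f_i^a,\bar\partial h_i^b\ra=\la\nabla f_i^a,\nabla h_i^b\ra\pm\sqrt{-1}\,\{f_i^a,h_i^b\},$$
where the sign depends only on conventions. By (\ref{bracket}) it converges to $\det\la(1\pm\sqrt{-1}P)\nabla f^a,\nabla h^b\ra$. This equals $\kappa\la\beta,\beta'\ra$, because the tangent module has rank $k$.
\end{proof}

\subsection{Construction of admissible forms}

\begin{lemma}\label{heatform}
Let $\beta_i$ be a lift of a $k$-form $\beta$ and let $0<t\leq1$. There is an admissible form $\tau$ on $Z$ with the following properties, where $C=C(n,\lambda)$.
\begin{enumerate}
\item $|\tau|\leq e^{k\lambda t}H_t|\beta|$.
\smallskip
\item $\|\tau-\kappa\beta\|_{L^2}^2\leq Ct\,\limsup_i\|\nabla\beta_i\|_{L^2}^2$.
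\smallskip
\item If $x_i\to x$ and $r>0$, then
$$\|d^*\tau\|_{L^\infty(B_r(x))}\leq C\limsup_i\ \sup_{B_r(x_i)}H_t|\nabla\beta_i| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\square=dd^*+d^*d$ on $X_i$. Since $\omega_i$ is K\"ahler, $\square$ preserves types. On $(0,q)$-forms it equals $\nabla^*\nabla$ plus an endomorphism whose eigenvalues are sums of $q$ eigenvalues of the Ricci tensor. Kato's inequality and the maximum principle give
\begin{equation}\label{dom}
|e^{-t\square}\alpha|\leq e^{q\lambda t}H_t|\alpha|
\end{equation}
for every $(0,q)$-form $\alpha$.

Put $\alpha_i=2^k\beta_i^{0,k}$ and $\tau_i=e^{-t\square}\alpha_i$. The type decomposition is parallel, so $|d\alpha_i|+|d^*\alpha_i|\leq C|\nabla\beta_i|$. The form $d^*\alpha_i=\bar\partial^*\alpha_i$ has type $(0,k-1)$, and $d^*$ commutes with $e^{-t\square}$. Applying (\ref{dom}) with $q=k$ and $q=k-1$, we obtain
$$|\tau_i|\leq e^{k\lambda t}H_t|\alpha_i|,\qquad|d^*\tau_i|\leq CH_t|\nabla\beta_i| .$$
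For fixed $t$ the heat kernels of $(X_i,m_i)$ are uniformly bounded, and hence so are both right hand sides. Let $\tau$ be a weak limit of a subsequence of $\tau_i$. It is admissible and satisfies (3).

By the spectral theorem,
$$\|\tau_i-\alpha_i\|_{L^2}^2\leq t\big(\|d\alpha_i\|_{L^2}^2+\|d^*\alpha_i\|_{L^2}^2\big).$$
Since $\alpha_i$ converges weakly to $\kappa\beta$, this gives (2). Finally, let $\beta_i'$ lift a $k$-form $\beta'$. Only its $(0,k)$-component pairs with $\tau_i$, so Lemma \ref{kappa} gives
$$\Big|\int\la\beta',\tau\ra\,dm\Big|\leq e^{k\lambda t}\lim_i\int|(\beta_i')^{0,k}|\,H_t|\alpha_i|\,dm_i
=e^{k\lambda t}\int\sqrt\kappa\,|\beta'|\,H_t(\sqrt\kappa\,|\beta|)\,dm .$$
As $\kappa\leq1$ and the forms $\beta'$ are dense in $L^1$, we obtain (1).
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $U$ be open with $m(U\setminus Z_{mix})>0$. We first find an admissible form which does not vanish almost everywhere on $U$. By (\ref{mix}) there are two cases.

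\begin{enumerate}
\item Suppose that $\kappa>0$ on a subset of $U$ of positive measure. By density, there is a $k$-form $\beta$ with a lift such that $\kappa\beta\neq0$ in $L^2(U)$. For small $t$, the form $\tau$ of Lemma \ref{heatform} is nonzero in $L^2(U)$, by part (2) of that lemma.

\smallskip

\item Suppose that $\det P\neq0$ on a subset of $U$ of positive measure. Then $k=2l$ is even. The forms $\tau_i=\omega_i^l/l!$ are parallel and uniformly bounded, so a weak limit $\tau$ is admissible. The pairing $\la df_i^1\wedge\dots\wedge df_i^k,\tau_i\ra$ is the Pfaffian of the matrix $\{f_i^a,f_i^b\}$. By (\ref{bracket}), $|\tau|^2=\det P$.
\end{enumerate}

In either case we normalize $\tau$ so that $\esssup_U|\tau|=1$. Let $\epsilon$ be given by Theorem \ref{criterion} for $\alpha=1/2$. The set $U\cap\{|\tau|>1-\epsilon\}$ has positive measure, so it contains a regular point $x$ which is a Lebesgue point of $|\tau|$. Since $d^*\tau$ is bounded, $\tau$ satisfies the conditions of Definition \ref{defcal} on all small balls around $x$. Thus $x$ is $\epsilon$-calibrated, and Theorem \ref{criterion} gives a neighborhood of $x$ in $U$ which is bi-H\"older homeomorphic to a ball.

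If $m(Z_{mix})=0$, this applies to every nonempty open set, because $m$ has full support. The set of points with a neighborhood homeomorphic to $\R^k$ is then open and dense. \qed

\section{Proof of Theorem \ref{main2}}

Suppose that $P=0$, so that $\kappa=1$. The constant in Lemma \ref{heatform}(1) is then sharp, and this allows us to treat every regular point.

\begin{lemma}\label{allcal}
Every $x\in\cR(Z)$ is $\epsilon$-calibrated for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $x_i\to x$. Below, $o(1)$ denotes a quantity which tends to zero when first $i\to\infty$ and then $r\to0$. Since $x$ is regular, \cite{CC0} gives harmonic maps $v_i:B_{5r}(x_i)\to\R^k$ with $v_i(x_i)=0$, $|\nabla v_i|\leq C$ and
$$\fint_{B_{5r}(x_i)}\Big(|\la\nabla v_i^a,\nabla v_i^b\ra-\delta_{ab}|+r^2|\Hess v_i^a|^2\Big)dm_i=o(1).$$
It also gives cut-off functions $0\leq\chi_i\leq1$, equal to $1$ on $B_{2r}(x_i)$ and supported in $B_{3r}(x_i)$, with $r|\nabla\chi_i|+r^2|\Delta\chi_i|\leq C$. Put
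$$\beta_i=\chi_i\,dv_i^1\wedge\dots\wedge dv_i^k .$$
We may multiply $v_i$ by a second such cut-off function, equal to $1$ on $B_{3r}(x_i)$, without changing $\beta_i$. So for fixed $r$, a subsequence of $\beta_i$ is a lift of a form $\beta$ on $Z$. Passing to a subsequence does not change $Z$ or $P$. We have
$$\int_Z(|\beta|-1)^+dm+\int_{B_r(x)}\big||\beta|-1\big|\,dm=o(1)\,m(B_r(x)).$$

Fix a small $\sigma>0$ and let $\tau$ be given by Lemma \ref{heatform} with $t=\sigma r^2$. The heat kernel at time $t$ based at a point of $B_r(x_i)$ is at most $C(\sigma)/m_i(B_r(x_i))$. Its mass outside $B_{2r}(x_i)$, where $\nabla\chi_i$ is supported, is at most $Ce^{-1/C\sigma}$. The same bounds hold on $Z$. The three parts of Lemma \ref{heatform} therefore give
\begin{align*}
\|\tau\|_{L^\infty(B_r(x))}&\leq1+C(\sigma)\,o(1),\\
\fint_{B_r(x)}|\tau|\,dm&\geq1-C\sqrt\sigma-o(1),\\
r\,\|d^*\tau\|_{L^\infty(B_r(x))}&\leq Ce^{-1/C\sigma}+C(\sigma)\,o(1).
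\end{align*}
Choose $\sigma$ small in terms of $\epsilon$. Then for all sufficiently small $r$, the form $\tau/(1+\epsilon/2)$ satisfies Definition \ref{defcal}.
\end{proof}

Part (1) of Theorem \ref{main2} follows from Lemma \ref{allcal} and Theorem \ref{criterion}.

For part (2), let $x\in\cR(Z)$ and $\delta>0$. By Theorem \ref{criterion}(2), $|\ell-\ell(x,r)|\leq\delta$ almost everywhere on $B_r(x)$ for all small $r$. Comparing two radii shows that $\ell(x,r)$ has a finite limit as $r\to0$, and that this limit is the essential limit of $\ell$ at $x$. The same applies to every regular point $y\in B_r(x)$, so $|\ell(y)-\ell(x)|\leq2\delta$. Hence $\theta=e^\ell$ is positive, finite and continuous on $\cR(Z)$. \qed

\section{Proof of Theorem \ref{main3}}

By \cite[Corollary 1.2]{GSS}, each $X_i$ is a compact $\RCD(0,2n)$ space. Its singular set has zero capacity by \cite[Lemma 3.1]{FGS}. Hence a bounded function with square integrable gradient on the regular part belongs to $W^{1,2}(X_i)$, and Lipschitz functions can be integrated by parts against parallel forms. Section 5.1 thus applies without change, with lifts that are smooth on the regular part. This defines $P$. We will not need Lemma \ref{heatform}.

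\begin{lemma}\label{volform}
There is an admissible $n$-form $\tau$ on $Z$ with $|\tau|=1$ and $d^*\tau=0$.
\end{lemma}

\begin{proof}
The holomorphic volume form of $X_i$ has constant norm, and so it is parallel on the regular part. Let $\tau_i$ be its conjugate, scaled so that $|\tau_i|=2^{n/2}$, and let $\tau$ be a weak limit. Then $d^*\tau=0$. If $\beta_i$ lifts an $n$-form $\beta$, the functions $\la\beta_i,\tau_i\ra$ are bounded in $W^{1,2}$, so they converge strongly to $\la\beta,\tau\ra$. The bundle of $(0,n)$-forms has rank one, and therefore $|\la\beta_i,\tau_i\ra|=2^{n/2}|\beta_i^{0,n}|$. By Lemma \ref{kappa} this converges to $|\beta|$. Hence $|\tau|=1$.
\end{proof}

By Lemma \ref{volform}, every regular point $x$ is $\epsilon$-calibrated for every $\epsilon$. By Theorem \ref{criterion}, an open set $Z^\circ\supset\cR(Z)$ is a manifold, and $B_r(x)\subset E_r$ for small $r$. Since $d^*\tau=0$, the right hand side of (\ref{osc}) vanishes. So all the numbers $|a_l|$ in the proof of Lemma \ref{lower} equal $|a|$, and $\theta$ is constant almost everywhere on $B_r(x)$. Almost every pair of points is joined by a geodesic in $\cR(Z)$ \cite{CN, De}. It follows that $\theta$ is constant almost everywhere on $Z$.

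Lemma \ref{density} now gives $\Delta h=\tr\Hess h$, and so $|\Hess h|^2\geq(\Delta h)^2/n$ for $h\in\cE$. By (\ref{bochner}) with $\lambda=0$ and density, $Z$ satisfies the Bochner inequality with curvature $0$ and dimension $n$. Thus $Z$ is an $\RCD(0,n)$ space \cite{EKS}. Its essential dimension is $n$, so $m$ is a constant multiple of $\cH^n$ by \cite{BGHZ}. This proves (1).

Suppose that $Z_{x,r_j}$ converges to the half-space $\{\xi_n\geq0\}$ based at the origin. We work in the rescaled metric with $j$ large. Let $y$ be a point close to $e_n$. Fix a small $\epsilon>0$, and then a small $\sigma>0$ such that Lemma \ref{good} applies to $B_\sigma(y)$ with parameter $\epsilon$. Let $v$ be the resulting map. The number $a$ in (\ref{defa}) is nonzero, by (\ref{osc}) and $|\tau|=1$.

After composing with a Euclidean isometry, $v$ is within $\Psi(\epsilon)\sigma$ of the coordinates of the half-space. With a partition of unity we construct a Lipschitz map $F:B_{10}(x)\to\R^n$ which is within $\sigma$ of these coordinates and equals $v$ on $B_{10\sigma}(y)$. Consider the distribution
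$$T_F(\varphi)=\int\varphi(F)\,\la dF^1\wedge\dots\wedge dF^n,\tau\ra\,dm,\qquad\varphi\in C_c^\infty(B_5(0)).$$
As in (\ref{dT}), $d^*\tau=0$ implies that all its partial derivatives vanish, so it is constant. It vanishes on $\{\xi_n<-1\}$, which is disjoint from the image of $F$. Hence $T_F=0$. On the other hand, $T_F$ takes the value $a\neq0$ on the test function in (\ref{defa}). This is a contradiction.

So no tangent cone of $Z$ is a half-space. By the stratification theorem of \cite{DG}, the set $Z\setminus\cR(Z)$ has Hausdorff dimension at most $n-2$. It contains the closed set $Z\setminus Z^\circ$, which proves (2). \qed

\section{Examples of K\"ahler limit spaces}\label{secex}

We end with examples of the types in Definition \ref{deflim}.

\medskip
\noindent{\it Flat tori.} Let $V\subset\mathbb{C}^n$ be a real $k$-plane, and choose lattices $\Lambda\subset V$ and $\Lambda'\subset V^\perp$. The complex tori $\mathbb{C}^n/(\Lambda\oplus i^{-1}\Lambda')$, $i=1,2,\dots$, converge to $V/\Lambda$. Here $P$ is the complex structure followed by the projection to $V$. So every linear type occurs.

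\medskip
\noindent{\it Real structures.} Suppose that $X_i$ satisfies (\ref{class}) and has an antiholomorphic isometry $\sigma_i$ with $\sup_xd(x,\sigma_ix)\to0$. If $f_i$ lifts $f$, then so does $f_i\circ\sigma_i$. Since $\sigma_i$ reverses the Poisson bracket, (\ref{bracket}) gives $P=-P$. The limit is therefore Lagrangian and Theorem \ref{main2} applies. This includes toric metrics whose torus orbits shrink to points.

\medskip
\noindent{\it The mixed case.} When $n=2$ and $k=3$, every point is of mixed type. The local models are Gibbons-Hawking metrics with shrinking circle fibers and many poles. Their limits are domains in $\R^3$ with metric $V\,d\xi^2$ and measure $V\,d\xi$, where $V$ is positive and superharmonic; see \cite{Hat} for examples. The density is then $\theta=V^{-1/2}$, which tends to zero at the poles of $V$. A superharmonic function can have a dense set of poles, so one should not expect a positive lower bound for $\theta$ on any open set. Theorem \ref{criterion} always produces such a bound. A proof of Conjecture \ref{conj} at points of mixed type will therefore need coordinates that do not come from the Reifenberg theorem.

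\end{document}
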